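\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
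\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ratmap}{\dashrightarrow}

\title[Weakly special surfaces and Orbifold Mordell]{Weakly special surfaces, Campana spaces of rank one, and Orbifold Mordell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth quasi-projective surfaces that are weakly special but not Campana-special. We prove that Campana's Orbifold Mordell Conjecture holds if and only if none of them has a potentially dense set of integral points. Bartsch and Javanpeykar, who found the first such surfaces, had matched one of them with one case of the conjecture. Our main construction attaches to every C-pair $(X,\Delta)$, in any dimension, a smooth variety of dimension $\dim X+1$ whose integral points detect the Campana points of $(X,\Delta)$. This dimension is optimal. More generally, we compute the smallest torus with which multiplicity conditions given by semigroups can be encoded.
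\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bartsch and Javanpeykar showed that the surface $\Aff^2\setminus Z(x^2y^3-1)$ is weakly special and nonspecial. They also showed that its integral points fail to be potentially dense exactly when Orbifold Mordell holds for $(\Gm,\frac12[1])$; see \cite[Corollary~2.10 and Theorem~6.1]{BJ}. The purpose of this paper is to find all surfaces of this kind, and to extend the equivalence from one C-pair to the entire conjecture.

\begin{alphtheorem}[Section~\ref{sec:om}]\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item The Orbifold Mordell Conjecture (Conjecture~\ref{conj:om}) holds.
\item No weakly special nonspecial smooth quasi-projective surface over a number field has a potentially dense set of integral points.
\item Statement (ii) holds for geometrically rational surfaces with a faithful $\Gm$-action.
\end{enumerate}
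\end{alphtheorem}

The proof has two parts. Theorem~\ref{thm:B} attaches a C-pair curve of general type to every weakly special nonspecial surface. Theorem~\ref{thm:C} goes the other way, and does so for C-pairs of any dimension.

\subsection{Weakly special and special varieties}

We use the definitions of \cite{BJ}, and recall them over an algebraically closed field of characteristic zero. Over other fields they are applied after base change. A rational map $X\ratmap Z$ is \emph{strictly rational} if it becomes a morphism on a proper birational modification of $X$. A smooth variety is \emph{weakly special} if none of its connected finite \'etale covers has a dominant strictly rational map to a variety of log-general type and positive dimension.

Let $f\colon X\to Y$ be a dominant morphism of smooth varieties and let $D\subset Y$ be a prime divisor. Consider the multiplicities in $f^*D$ of the components that dominate $D$. We write $m_D$ for their minimum and $m_D^+$ for their greatest common divisor. Both are $\infty$ if there is no such component. Put
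\[
\Delta_f=\sum_D\Bigl(1-\frac1{m_D}\Bigr)D,\qquad \Delta_f^+=\sum_D\Bigl(1-\frac1{m^+_D}\Bigr)D.
\]
A dominant rational map $X\ratmap Y$ is of \emph{general type} if $K_{Y'}+\Delta_{f'}$ is big for every model $f'\colon X'\to Y'$ of it in which $Y'$ is smooth and proper and $X'$ is a smooth proper birational modification of $X$. The variety $X$ is \emph{special} if it has no such map with $\dim Y>0$.

For smooth curves the two notions agree. The special curves are $\PP^1$, $\Aff^1$, $\Gm$ and the proper curves of genus one, and we call all other smooth curves \emph{hyperbolic}.

\subsection{The classification in dimension two}

By a \emph{fibration} of a surface we mean a nonconstant morphism to a smooth projective curve with connected general fibre. It need not be surjective.

\begin{alphtheorem}[Section~\ref{sec:surfaces}]\label{thm:B}
Let $X$ be a smooth quasi-projective surface over an algebraically closed field of characteristic zero. Then $X$ is weakly special and not special if and only if it has a fibration $f\colon X\to C$ whose general fibre is a special curve and which satisfies
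\begin{equation}\label{eq:window}
\deg(K_C+\Delta_f^+)\leq 0<\deg(K_C+\Delta_f).
\end{equation}
Such a fibration is unique up to isomorphism of the base.
\end{alphtheorem}

Every special curve occurs as the general fibre, in combination with every possible system of multiplicities (Proposition~\ref{prop:all_occur}). The surfaces in \cite[\S 2]{BJ} have general fibre $\Gm$ or of genus one. The proof of Theorem~\ref{thm:B} adapts two known arguments to open surfaces: Campana's additivity theorem for fibrations of general type \cite{Ca04,Ca11}, and the removal of divisible fibres by an \'etale cover \cite{CTSSD}.

\subsection{C-pairs and Orbifold Mordell}

A \emph{C-pair} $(X,\Delta)$ consists here of a smooth variety $X$ and a divisor $\Delta=\sum_i(1-\frac1{m_i})D_i$, where the $D_i$ are distinct prime divisors and $m_i\in\ZZ_{\geq2}\cup\{\infty\}$. The union of the $D_i$ with $m_i=\infty$ is denoted by $\floor{\Delta}$. The pair is \emph{smooth} if $\supp\Delta$ has simple normal crossings. A smooth proper pair is of \emph{general type} if $K_X+\Delta$ is big.

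Let $g$ be a morphism from an integral regular scheme to $X$, or to a model of $X$, with image not contained in $\supp\Delta$. It is a \emph{morphism of C-pairs} if it avoids $\floor\Delta$ and all nonzero coefficients of $g^*D_i$ are at least $m_i$. If the source is the spectrum of a ring $\OO_{L,S}$ of $S$-integers in a number field, we call $g$ a \emph{Campana point}. Entire curves in $(X,\Delta)$ are defined by the same conditions. A variety or C-pair over a number field is \emph{arithmetically special} if its integral points, respectively its Campana points, over some $\OO_{L,S}$ are Zariski dense. This does not depend on the model.

\begin{conjecture}[Orbifold Mordell, \cite{Ca05}]\label{conj:om}
A proper C-pair of dimension one and of general type over a number field is not arithmetically special.
\end{conjecture}

For a pair $(C,\Delta)$ with $C\setminus\floor\Delta$ hyperbolic, this follows from the theorems of Siegel and Faltings. The conjecture is therefore about the pairs for which $C\setminus\floor\Delta$ is special.

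\subsection{Campana spaces of rank one}

The Campana space of \cite{BJ} is a variety over $X$ which is arithmetically special if and only if $(X,\Delta)$ is \cite[Theorem~5.8]{BJ}. Its general fibre is a torus whose dimension is the sum of the finite $m_i$. For the line with multiplicities $(2,3,7)$ it has dimension thirteen. We show that a single copy of $\Gm$ is always enough.

\begin{alphtheorem}[Section~\ref{sec:construction}]\label{thm:C}
Let $(X,\Delta)$ be a C-pair over a field $k$ of characteristic zero. There are a smooth variety $U$ of dimension $\dim X+1$ with a $\Gm$-action and an invariant quasi-projective morphism $f\colon U\to X$ with the following properties.
\begin{enumerate}
\item The morphism $f$ is a morphism of C-pairs with image $X\setminus\floor\Delta$, and it is a trivial $\Gm$-torsor over $X\setminus\supp\Delta$. Moreover, $\Delta_f=\Delta$ and $\Delta_f^+=\floor\Delta$.
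\item The variety $U$ is weakly special if and only if $X\setminus\floor\Delta$ is.
\item If $(X,\Delta)$ is smooth, proper, of general type and of positive dimension, then $U$ is not special.
\item If $k$ is a number field, then $U$ is arithmetically special if and only if $(X,\Delta)$ is. More precisely, there are models over some $\OO_{k,S_0}$ such that, over every principal ideal domain $\OO_{L,S}\supseteq\OO_{k,S_0}$, an integral point of $X$ not contained in $\supp\Delta$ lifts to $U$ if and only if it is a Campana point.
\item If $k=\CC$, then $U$ has a dense entire curve if and only if $(X,\Delta)$ does.
\end{enumerate}
\end{alphtheorem}

The dimension cannot be lowered if some $m_i$ is finite. Indeed, a dominant morphism of relative dimension zero with connected general fibre is birational, so that all its multiplicities are $1$ or $\infty$. No normal crossings hypothesis is needed for the smoothness of $U$. On the other hand, in contrast with \cite{BJ}, we do not claim that $f$ is affine, nor that it is flat when $\dim X\geq2$.

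The starting point is that a nonzero element $t$ of a principal ideal domain is $m$-full if and only if $z^m\mid t$ and $t\mid z^{2m-1}$ for some $z$. This suffices on a curve, and for $m=2$ it gives the surface $\Aff^2\setminus Z(x^2y^3-1)$; see Example~\ref{ex:Vm}. In higher dimension a point can meet several of the $D_i$ at the same prime. The single number $\ord_{\mathfrak p}(z)$ must then certify several independent conditions, and Proposition~\ref{prop:cones} shows that it can.

The use of torus actions to encode multiplicities goes back to Vojta's work on the abc conjecture \cite{Vojta}. Describing such actions by cones is standard \cite{KKMS,AH}, and the sets of multiplicity vectors that arise are Abramovich's firmaments \cite{Abr}.

\subsection{Consequences for the conjectures on potential density}

The Weakly Special Conjecture predicts that weakly special varieties over number fields are arithmetically special. It was posed for projective varieties in \cite{HT} and is stated for arbitrary varieties in \cite{BJ}. The first weakly special nonspecial varieties are the threefolds of \cite{BT}, and the conflict with Orbifold Mordell was discovered in \cite{BCJW}.

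Javanpeykar \cite{Jav} recently showed that any one case of Orbifold Mordell in genus at most one, with finite multiplicities, gives a counterexample. His varieties are projective of dimension $pq-1$, where $q>p\geq\max m_i$ are primes. For integral points we obtain an equivalence, in the least possible dimension, and infinite multiplicities are allowed.

\begin{alphcorollary}[Section~\ref{sec:om}]\label{cor:D}
Let $(C,\Delta)$ be a proper C-pair of dimension one and of general type over a number field, with $C\setminus\floor\Delta$ special. There is a weakly special nonspecial smooth quasi-projective surface which is a counterexample to the Weakly Special Conjecture if and only if Orbifold Mordell holds for $(C,\Delta)$.
\end{alphcorollary}

By a theorem of van Schaick \cite[Theorem~1]{vS}, an abc inequality with one fixed exponent $R$ over all number fields implies Orbifold Mordell for $(\Gm,(1-\frac1m)[1])$ when $m>R$. It therefore already gives a counterexample of dimension two. We have not been able to prove non-density unconditionally for any of our surfaces. Thus this paper does not disprove the Weakly Special Conjecture.

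Campana conjectured that arithmetically special varieties are special. By \cite[Corollary~5.11]{BJ}, this statement in all dimensions implies his Bombieri--Lang conjecture for C-pairs. Bartsch proved the opposite implication with precise bounds on the dimensions \cite[Theorems~C and~D]{Bartsch}. Theorem~\ref{thm:C} shows that his hypotheses are also necessary, dimension by dimension.

\begin{alphcorollary}[Section~\ref{sec:om}]\label{cor:E}
For every $n\geq1$, the following statements about varieties and C-pairs over number fields are equivalent.
\begin{enumerate}
\item Every arithmetically special smooth variety of dimension at most $n$ is special.
\item No smooth variety of log-general type of dimension in $[1,n]$, and no smooth proper C-pair of general type of dimension in $[1,n-1]$, is arithmetically special.
\end{enumerate}
The same equivalence holds over $\CC$, with the existence of a dense entire curve in place of arithmetic specialness.
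\end{alphcorollary}

\subsection{The smallest torus}

The generalized C-pairs of \cite{BJ} allow the multiplicities to lie in semigroups other than $\ZZ_{\geq m}$. One copy of $\Gm$ is then no longer always enough, and we determine how many are needed.

Let $k$ be algebraically closed, let $D_1+\dots+D_n$ be a simple normal crossings divisor on a smooth variety $X$, and let $M_1,\dots,M_n\subseteq\ZZ_{\geq1}$ be non-empty semigroups.

\begin{definition}\label{def:rank}
A \emph{Campana space of rank $d$} for $(X,(D_i,M_i)_i)$ is a smooth variety $U$ with a $\Gm^d$-action and an invariant morphism $U\to X$ which is a torsor over $X\setminus\bigcup D_i$, and which has the following property. A $\ZZ$-valued valuation $v$ of $k(X)$ with a centre on $X$ extends to a $\ZZ$-valued valuation of $k(U)$ with a centre on $U$ if and only if $v(D_i)\in M_i\cup\{0\}$ for all $i$.
\end{definition}

The space constructed in \cite{BJ} has rank equal to the total number of atoms of the $M_i$. For $x\in X$, let $\rho(x)$ be the least number of generators of the group $\bigoplus_{D_i\ni x}\ZZ/\gcd(M_i)\ZZ$. Put $\varepsilon(x)=0$ if $M_i$ is cyclic whenever $x\in D_i$, and $\varepsilon(x)=1$ otherwise.

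\begin{alphtheorem}[Section~\ref{sec:rank}]\label{thm:F}
The least rank of a Campana space for $(X,(D_i,M_i)_i)$ is
\[
\max_{x\in X}\,\bigl(\rho(x)+\varepsilon(x)\bigr).
\]
\end{alphtheorem}

\begin{con}
Base fields have characteristic zero, and varieties are separated and geometrically integral. We write $\NN=\ZZ_{\geq0}$. Valuations of function fields are trivial on the base field and take values in $\ZZ$; they need not be surjective. If $v$ has a centre on $X$ and $D$ is a Cartier divisor on $X$, then $v(D)$ is the value of a local equation of $D$ at the centre. A \emph{cone} is a subset of $\RR^N$ defined by finitely many inequalities $\lambda\geq0$, where the $\lambda$ are linear forms with integer coefficients.
\end{con}

\section{Weakly special surfaces}\label{sec:surfaces}

In this section $k$ is algebraically closed, and we prove Theorem~\ref{thm:B}. The first three lemmas hold in any dimension and will be used again for Theorem~\ref{thm:C}.

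\subsection{\'Etale covers of families of curves}

Let $f\colon U\to B$ be a dominant morphism of smooth varieties with connected general fibre. Let $B'$ be the normalization of $B$ in a finite extension of $k(B)$. Then $k(U)\otimes_{k(B)}k(B')$ is a field, and we write $U_{B'}$ for the normalization of $U$ in it.

\begin{lemma}\label{lem:abhyankar}
If $U_{B'}\to U$ is \'etale, then every ramification index of $B'\to B$ over a prime divisor $D$ with $m_D<\infty$ divides $m_D^+$. If $B$ is a curve and $f$ is surjective, then the converse holds, and $U_{B'}\to B'$ is surjective.
\end{lemma}
\begin{proof}
Let $F$ be a component of $f^*D$ of multiplicity $a$ which dominates $D$. Let $D'\subset B'$ be a prime divisor over $D$ with ramification index $e$. The scheme $\Spec\OO_{U,F}\times_BB'$ is finite and flat over $\OO_{U,F}$, so it is integral with function field $k(U_{B'})$. It has a closed point over the generic point of $D'$. Hence some prime divisor of $U_{B'}$ dominates both $F$ and $D'$. By Abhyankar's lemma, every such divisor has ramification index $e/\gcd(e,a)$ over $F$. This proves the first assertion and the surjectivity.

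If $B$ is a curve, a prime divisor of $U$ is either a component of a fibre or dominates $B$. In the second case $U_{B'}\to U$ is unramified over it. The converse therefore follows from purity of the branch locus.
\end{proof}

Suppose that $U'\to U$ is a connected finite \'etale cover. We call the normalization $B'$ of $B$ in the algebraic closure of $k(B)$ in $k(U')$ the \emph{base} of $U'$. The general fibre of $U'\to B'$ is a connected finite \'etale cover of a fibre of $f$. Since $U'\to U$ factors through $U_{B'}$, the morphism $U_{B'}\to U$ is \'etale.

\begin{lemma}\label{lem:strict}
A dominant rational map $V\ratmap Z$ of varieties is strictly rational if and only if every valuation of $k(V)$ with a centre on $V$ restricts to a valuation with a centre on $Z$.
\end{lemma}
\begin{proof}
Necessity follows from the valuative criterion of properness. For sufficiency, choose a compactification $\overline Z$ and a smooth proper birational modification $V'\to V$ on which the map becomes a morphism to $\overline Z$. The order of vanishing at a closed point $p\in V'$ is a valuation with a centre on $V$. Its unique centre on $\overline Z$ is the image of $p$, so this image lies in $Z$.
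\end{proof}

The next lemma is a variant of \cite[Lemma~2.4]{BJ} in which flatness is replaced by a condition on valuations.

\begin{lemma}\label{lem:nomaps}
Let $f\colon U\to B$ be a dominant morphism of smooth varieties whose general fibre is a special curve. Assume that $B$ is weakly special. Assume also that every valuation of $k(B)$ with a centre on $B$ has a positive multiple which extends to a valuation of $k(U)$ with a centre on $U$. Then $U$ has no dominant strictly rational map to a positive-dimensional variety of log-general type.
\end{lemma}
\begin{proof}
Let $g\colon U\ratmap Z$ be such a map. It is a morphism outside a subset of codimension at least two, and this subset does not dominate $B$.

Suppose that $g$ is nonconstant on the general fibre of $f$. At a general point, $dg$ is then surjective and nonzero in the direction of the fibre. So there is a smooth locally closed subvariety $B_0\subseteq B$ of dimension $\dim Z-1$, through a general point, such that $f^{-1}(B_0)\to Z$ is a dominant generically finite morphism. The standard inequalities for the logarithmic Kodaira dimension \cite[Chapter~11]{Iitaka} give
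\[
\dim Z=\overline\kappa(Z)\leq\overline\kappa(f^{-1}(B_0))\leq\dim B_0,
\]
where the last step is easy addition for fibres with $\overline\kappa\leq0$. This is a contradiction.

Thus $g=h\circ f$ for a dominant rational map $h\colon B\ratmap Z$. By the hypothesis on valuations and Lemma~\ref{lem:strict}, the map $h$ is strictly rational. This is impossible because $B$ is weakly special.
\end{proof}

\subsection{Maps of general type on a surface}

Let $X$ be a smooth quasi-projective surface.

\begin{lemma}\label{lem:RH}
Let $f\colon X\to C$ be a nonconstant morphism to a smooth projective curve with $\deg(K_C+\Delta_f)>0$. If $\Gamma$ is a special curve, then every morphism $\Gamma\to X$ has image in a fibre of $f$.
\end{lemma}
\begin{proof}
Otherwise we get a finite morphism $\psi\colon\overline\Gamma\to C$ from the smooth compactification of $\Gamma$. Its ramification index at a point $p\in\Gamma$ is a nonzero $\NN$-linear combination of the multiplicities in the fibre over $\psi(p)$, so it is at least $m_{\psi(p)}$. By Riemann--Hurwitz,
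\[
2g(\overline\Gamma)-2+\#(\overline\Gamma\setminus\Gamma)\geq\deg(\psi)\deg(K_C+\Delta_f)>0,
\]
so $\Gamma$ is hyperbolic.
\end{proof}

The following two lemmas are cases of Campana's additivity theorem. We prove them directly from the definitions used here.

\begin{lemma}\label{lem:dim2}
If $X$ has a map of general type $g\colon X\ratmap Y$ to a surface, then $X$ is of log-general type.
\end{lemma}
\begin{proof}
Let $\overline X$ be a smooth compactification with simple normal crossings boundary $D$. Take $Y$ smooth and projective. Only finitely many curves of $\overline X$ are contracted by $g$, and their valuations restrict to divisorial valuations of $k(Y)$. After blowing up $Y$, we may thus assume that every prime divisor $F\subset\overline X$ dominates a prime divisor $E\subset Y$.

Let $\Delta$ be the orbifold base divisor of a resolution of $X\ratmap Y$, and let $\omega$ be a section of $N(K_Y+\Delta)$, with $N$ sufficiently divisible. If $e$ is the ramification index of $F$ over $E$, then
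\[
\ord_F(g^*\omega)=e\ord_E(\omega)+N(e-1)\geq N\Bigl(\frac e{m_E}-1\Bigr).
\]
This is always at least $-N$. It is nonnegative if $F$ meets $X$, since then $e\geq m_E$. Hence $g^*\omega$ is a section of $N(K_{\overline X}+D)$. As $K_Y+\Delta$ is big, so is $K_{\overline X}+D$.
\end{proof}

\begin{lemma}\label{lem:additivity}
Let $f\colon X\to C$ be a fibration with hyperbolic general fibre and $\deg(K_C+\Delta_f)>0$. Then $X$ is of log-general type.
\end{lemma}
\begin{proof}
Choose $(\overline X,D)$ as above such that $f$ extends to $\overline f\colon\overline X\to C$. By stable reduction there is a finite cover $\pi\colon C'\to C$ over which the generic fibre of $\overline f$, marked by $D$, extends to a stable pointed curve $g\colon(Z,\Sigma)\to C'$. The line bundle $\omega_{Z/C'}(\Sigma)$ is nef \cite[Theorem~0.4]{Keel} and has positive degree on the fibres. Therefore
\[
H=K_{Z/C'}+\Sigma+g^*\pi^*(K_C+\Delta_f)
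\]
is nef with $H^2>0$, and hence big.

Let $\Theta\subset C$ be a reduced divisor which contains $\supp\Delta_f$ and the branch points of $\pi$, and outside which $\overline f$ is smooth and $D$ is \'etale over $C$. Put
\[
\Theta'=(\pi^*\Theta)_{\mathrm{red}},\qquad \overline D=(D+\overline f^*\Theta)_{\mathrm{red}},\qquad G=\Theta-\Delta_f=\sum_{c\in\Theta}\frac1{m_c}[c].
\]
Since $K_{C'}+\Theta'=\pi^*(K_C+\Theta)$, we have $H=K_Z+\Sigma+g^*\Theta'-g^*\pi^*G$.

Let $\mu\colon\widetilde Z\to\overline X$ be the normalization of $\overline X\times_CC'$, and put $\widetilde D=(\mu^*\overline D)_{\mathrm{red}}$. The finite morphism $\mu$ is \'etale outside $\overline D$, so $K_{\widetilde Z}+\widetilde D=\mu^*(K_{\overline X}+\overline D)$. By uniqueness of stable models, $\widetilde Z\setminus\widetilde D$ is the complement of $\Sigma+g^*\Theta'$ in $Z$. The pair $(Z,\Sigma+g^*\Theta')$ is toroidal, hence log canonical. Consequently a pluricanonical form which is a section of $NH$ has order at least $-N+N\ord_E(\mu^*\overline f^*G)$ along each component $E$ of $\widetilde D$. It is thus a section of $N\mu^*(K_{\overline X}+\overline D-\overline f^*G)$. It follows that $K_{\overline X}+\overline D-\overline f^*G$ is big.

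Finally, a component of $\overline D$ which is not in $D$ meets $X$. It therefore has multiplicity at least $m_c$ in the fibre over some $c\in\Theta$. So $\overline D-\overline f^*G\leq D$, and $K_{\overline X}+D$ is big.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $f\colon X\to C$ is as in the statement. Blowing up a point of $X$ creates a component whose multiplicity is a nonzero $\NN$-linear combination of the old ones, so it does not change $\Delta_f$. Thus $f$ is of general type, and $X$ is not special.

Put $B=f(X)$. Let $X'\to X$ be a connected finite \'etale cover with base $B'$, and let $C'$ be the smooth compactification of $B'$. By Lemma~\ref{lem:abhyankar}, the morphism $X'\to B'$ is surjective, and the ramification indices over $c\in B$ divide $m_c^+$. By Riemann--Hurwitz,
\begin{equation}\label{eq:RH}
2g(C')-2+\#(C'\setminus B')\leq\deg(C'/C)\deg(K_C+\Delta_f^+).
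\end{equation}
The right side is at most zero, so $B'$ is special. Now Lemma~\ref{lem:nomaps} applies to $X'\to B'$: the order of vanishing along a component of the fibre over $b$ extends a multiple of $\ord_b$. Hence $X$ is weakly special.

Conversely, suppose that $X$ is weakly special and has a map of general type $g\colon X\ratmap Y$ with $\dim Y>0$. Since $X$ is not of log-general type, Lemma~\ref{lem:dim2} shows that $Y$ is a curve, which we take to be smooth and projective. Resolve $g$ by blowing up points of $X$. By Lemma~\ref{lem:RH}, the resulting morphism contracts every exceptional curve. So $g$ is itself a morphism.

Factor $g$ as a fibration $f\colon X\to C$ followed by a finite morphism $\pi\colon C\to Y$. If $e_c$ is the ramification index of $\pi$ at $c$, then $e_cm_c(f)\geq m_{\pi(c)}(g)$. Hence
\[
\deg(K_C+\Delta_f)\geq\deg(\pi)\deg(K_Y+\Delta_g)>0.
\]
By Lemma~\ref{lem:additivity}, the general fibre of $f$ is special.

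Assume that $\deg(K_C+\Delta_f^+)>0$, and put $B=f(X)$. A finitely generated Fuchsian group has a torsion-free subgroup of finite index. So there is a finite cover $B'\to B$ whose ramification indices over each $c\in B$ are all equal to $m_c^+$; see \cite[\S 6.4]{Serre}. For this cover \eqref{eq:RH} is an equality, so $B'$ is hyperbolic. By Lemma~\ref{lem:abhyankar}, the surface $X_{B'}$ is a finite \'etale cover of $X$ which dominates $B'$. This contradicts weak specialness and proves \eqref{eq:window}.

If $f_1$ and $f_2$ are two fibrations as in the statement, then each contracts the general fibre of the other by Lemma~\ref{lem:RH}. This gives uniqueness.
\end{proof}

\begin{proposition}\label{prop:all_occur}
Let $C$ be a smooth projective curve and let $F$ be a special curve. For each $c\in C$, let $b_c\mid a_c$ be positive integers, or let $a_c=b_c=\infty$. Assume that $a_c=1$ for almost all $c$. Then there is a fibration of a smooth quasi-projective surface over $C$ with general fibre $F$ and with $m_c=a_c$ and $m_c^+=b_c$ for all $c$.
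\end{proposition}
\begin{proof}
Start with $C\times F$, and delete the fibres with $a_c=\infty$. If $1<a_c<\infty$, blow up a point of $\{c\}\times F$. Then repeatedly blow up the point where the newest exceptional curve meets the strict transform of $\{c\}\times F$. The $j$-th exceptional curve has multiplicity $j$ in the fibre. Stop after $a_c+b_c$ steps, and delete all components of the fibre except those of multiplicities $a_c$ and $a_c+b_c$.
\end{proof}

\section{Multiplicity conditions and lattice points}\label{sec:cones}

We now prove the combinatorial statement behind Theorem~\ref{thm:C}. Write $\pi\colon\RR^n\times\RR^d\to\RR^n$ for the projection.

\begin{definition}
A \emph{presentation of rank $d$} of a subset $A\subseteq\NN^n$ is a finite union of cones $P\subseteq\RR^n_{\geq0}\times\RR^d$ such that $P\cap\ker\pi=\{0\}$ and $\pi(P\cap\ZZ^{n+d})=A$.
\end{definition}

For $m\geq2$, the cone
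\begin{equation}\label{eq:basiccone}
\{(v,a)\in\RR^2: ma\leq v\leq(2m-1)a\}
\end{equation}
is a presentation of $\{0\}\cup\ZZ_{\geq m}$, as one sees by taking $a=\floor{v/m}$. A product of $n$ such cones has rank $n$. The point of the next result is that rank one is still enough.

\begin{proposition}\label{prop:cones}
Let $A_1,\dots,A_n\subseteq\NN$ be submonoids with finite complement. Then $A=A_1\times\dots\times A_n$ has a presentation of rank one.
\end{proposition}
\begin{proof}
Fix $N\geq1$ such that $\ZZ_{\geq N}\subseteq A_i$ for all $i$. Call a cone in $\RR^n_{\geq0}\times\RR$ \emph{admissible} if it meets $\ker\pi$ only in $0$ and its lattice points project into $A$. Call a subset of $A$ \emph{covered} if it lies in the projection of the lattice points of finitely many admissible cones. We must show that $A$ is covered.

Let $\{1,\dots,n\}=J\sqcup L$ be a partition, let $u\in\prod_{j\in J}A_j$, and let $c\geq1$. Put
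\[
A(u,c)=\{v\in A: v_J=u\text{ and }v_i\geq c\text{ for all }i\in L\},
\]
where $v_J=(v_j)_{j\in J}$. This is the intersection of $A$ with an open neighbourhood of the point $(u,\infty,\dots,\infty)$ in the compact space $\prod_i(A_i\cup\{\infty\})$. Every point of that space has this form. By compactness it suffices to show that, for each $J$ and $u$, the set $A(u,c)$ is covered for some $c$.

\emph{Case 1: $u\neq0$.} Write $u=gu_0$ with $g\geq1$ and $u_0$ primitive. Choose distinct primes $p_i\geq N$, for $i\in L$, which do not divide $g$. Let $q$ be their product. For $0\leq b<q$, let $\sigma_b$ be the cone of all $(v,a)$ such that, for some real $s\geq0$,
\[
v_J=su_0,\qquad v_i\geq Ns\quad(i\in L),\qquad a=\frac sg+\frac{bs}q+\sum_{i\in L}\frac{v_i}{p_i}.
\]
It meets $\ker\pi$ only in $0$. Let $(v,a)$ be a lattice point of $\sigma_b$. Then $s$ is an integer, because $u_0$ is primitive. Multiplying the last equation by $q$ shows that $g\mid qs$, hence $g\mid s$. Thus $v_J$ is a multiple of $u$ and lies in $\prod_{j\in J}A_j$. If $s>0$, then $v_i\geq N$ for all $i\in L$. If $s=0$, then $\sum v_i/p_i$ is an integer, so $p_i\mid v_i$ for all $i\in L$. In both cases $v\in A$, so $\sigma_b$ is admissible.

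Now let $v\in A(u,Ng)$ and take $s=g$. Since $g$ is invertible modulo $q$, there is a $b$ for which $bg/q+\sum v_i/p_i$ is an integer. So the cones $\sigma_b$ cover $A(u,Ng)$.

\emph{Case 2: $u=0$,} which includes the case $J=\emptyset$. If $L$ is empty, use the cone $\{0\}$. Otherwise choose distinct primes $p_i\geq N$, for $i\in L$, with product $q$. For $l\in L$, let $\tau_l$ be the cone defined by
\[
v_J=0,\qquad 0\leq v_l\leq v_i\quad(i\in L),\qquad \frac{v_l}{2Nq}\leq a-\sum_{i\in L}\frac{v_i}{p_i}\leq\frac{v_l}{Nq}.
\]
It meets $\ker\pi$ only in $0$. At a lattice point, the middle term of the last condition lies in $\frac1q\ZZ$. If $v_l>0$, this term is positive, so $v_l\geq N$ and hence $v_i\geq N$ for all $i\in L$. If $v_l=0$, the term vanishes, so $p_i\mid v_i$ for all $i\in L$. Thus $\tau_l$ is admissible.

Given $v\in A(0,2Nq)$, choose $l\in L$ with $v_l$ minimal. The last condition restricts $a$ to a closed interval of length at least one, which contains an integer. So the cones $\tau_l$ cover $A(0,2Nq)$.
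\end{proof}

\section{Construction and properties of the Campana space}\label{sec:construction}

\subsection{The variety attached to a presentation}

Let $D_1,\dots,D_n$ be distinct prime divisors on a smooth variety $B$ over $k$, and put $B^\circ=B\setminus\bigcup D_i$. Let $z_1,\dots,z_d$ be the coordinates on $\Gm^d$.

\begin{proposition}\label{prop:variety}
Let $P\subseteq\RR^n_{\geq0}\times\RR^d$ be a presentation of a set $A\subseteq\NN^n$. There are a smooth variety $U$ with a $\Gm^d$-action and an invariant quasi-projective morphism $f\colon U\to B$ such that $f^{-1}(B^\circ)=B^\circ\times\Gm^d$ and the following holds.
\begin{itemize}
\item[$(*)$] Let $R$ be a discrete valuation ring over $k$, with valuation $v$ and fraction field $F$. Let $x\in B(R)$ have generic point in $B^\circ$, and let $z\in\Gm^d(F)$. Then $(x,z)\in U(F)$ extends to an $R$-point of $U$ if and only if
\[
\bigl(v(x^*D_1),\dots,v(x^*D_n),v(z_1),\dots,v(z_d)\bigr)\in P.
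\]
\end{itemize}
If $k$ is a number field, there are models over some $\OO_{k,S_0}$ for which $(*)$ holds for all discrete valuation rings containing $\OO_{k,S_0}$.
\end{proposition}
\begin{proof}
Write $P$ as a finite union of cones $\sigma$, and let $\Lambda_\sigma$ be a finite set of integral linear forms defining $\sigma$. Put $Y=B\times(\PP^1)^d$. To a form $\lambda(v,a)=\sum c_iv_i+\sum c'_ja_j$ we attach the divisor
\[
D_\lambda=\sum_ic_i\,\mathrm{pr}_B^*D_i+\sum_jc'_j\operatorname{div}(z_j)=D_\lambda^+-D_\lambda^-
\]
on $Y$, where $D_\lambda^\pm$ are effective and have no common component. Blow up the product of the invariant ideals $\OO(-D_\lambda^+)+\OO(-D_\lambda^-)$, for $\lambda\in\bigcup\Lambda_\sigma$. Then take a functorial resolution of singularities \cite[Chapter~3]{Kollar}. The result is an equivariant projective morphism $\mu\colon Y'\to Y$, with $Y'$ smooth, which is an isomorphism over $B^\circ\times\Gm^d$.

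On $Y'$ each of these ideals becomes an invertible ideal $\OO(-G_\lambda)$. The divisors $E_\lambda^\pm=\mu^*D_\lambda^\pm-G_\lambda$ are effective and disjoint, and $\mu^*D_\lambda=E_\lambda^+-E_\lambda^-$. Define the invariant open subset
\[
U=\bigcup_\sigma\Bigl(Y'\setminus\bigcup_{\lambda\in\Lambda_\sigma}E_\lambda^-\Bigr).
\]
It contains $B^\circ\times\Gm^d$.

Let $(x,z)$ be as in $(*)$. Since $Y'\to B$ is proper, this point extends uniquely to $y\in Y'(R)$. The value of $\lambda$ on the vector in $(*)$ is $v(y^*E_\lambda^+)-v(y^*E_\lambda^-)$. At most one of the two terms is nonzero. So the value is nonnegative if and only if $y$ avoids $E_\lambda^-$. This proves $(*)$.

Let $p\in U$ be a closed point over $B^\circ$, and apply $(*)$ to the order of vanishing at $p$. As $P\cap\ker\pi=\{0\}$, all $z_j$ have order zero, so $\mu(p)\in B^\circ\times\Gm^d$. Thus $f^{-1}(B^\circ)=B^\circ\times\Gm^d$.

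The proof of $(*)$ uses only the properness of $Y'\to B$, the identities $\mu^*D_\lambda=E_\lambda^+-E_\lambda^-$, and the disjointness of the effective Cartier divisors $E_\lambda^\pm$. Over a number field, these spread out over some $\OO_{k,S_0}$. We define the model of $U$ by the same formula.
\end{proof}

Let $v$ be a valuation of a field $F$ and let $a\in\ZZ^d$. The \emph{Gauss extension} of $v$ to $F(z_1,\dots,z_d)$ with weight $a$ is given by $\sum_\chi c_\chi z^\chi\mapsto\min_\chi(v(c_\chi)+\langle\chi,a\rangle)$. Applying $(*)$ to Gauss extensions, we obtain:
\begin{itemize}
\item[$(**)$] A valuation $v$ of $\overline k(B)$ with a centre on $B_{\overline k}$ extends to a valuation of $\overline k(U)$ with a centre on $U_{\overline k}$ if and only if $(v(D_1),\dots,v(D_n))\in A$.
\end{itemize}

Now let $(X,\Delta)$ be a C-pair and put $B=X\setminus\floor\Delta$. Let $D_1,\dots,D_n$ be the restrictions to $B$ of the components of finite multiplicity, and let $A_i=\{0\}\cup\ZZ_{\geq m_i}$. Choose a presentation $P$ of rank one of $A=\prod A_i$ by Proposition~\ref{prop:cones}. Let $f\colon U\to B$ be given by Proposition~\ref{prop:variety}. We show that $U$ has the properties in Theorem~\ref{thm:C}.

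\subsection{Geometry}

We first record a fact which is also used in \cite[Corollary~5.11]{BJ}.

\begin{lemma}\label{lem:gentype}
Let $(X,\Delta)$ be a smooth proper C-pair of general type. Every dominant morphism of C-pairs $g\colon V\to(X,\Delta)$ from a smooth variety is of general type.
\end{lemma}
\begin{proof}
We work over $\overline k$. Let $g'\colon V'\to Y'$ be a model as in the definition of a map of general type. Let $E\subset Y'$ be a prime divisor, and let $\omega$ be a section of $N(K_X+\Delta)$ with $N$ sufficiently divisible. It suffices to show that $\ord_E(\omega)\geq-N(1-1/m_E)$.

If the centre of $E$ on $X$ is not contained in $\supp\Delta$, then $\ord_E(\omega)\geq0$. Otherwise $\ord_E(D_j)>0$ for some component $D_j$ of $\Delta$. Since $(X,\supp\Delta)$ is log canonical,
\[
\ord_E(\omega)\geq-N+N\sum_i\frac{\ord_E(D_i)}{m_i}.
\]
This is enough if $m_E=\infty$. If not, let $F\subset V'$ dominate $E$ with multiplicity $m_E$. Then $m_E\ord_E(D_j)=\ord_F(g^*D_j)$ is a nonzero $\NN$-linear combination of the coefficients of $g^*D_j$, so it is at least $m_j$. Hence $\ord_E(D_j)/m_j\geq1/m_E$.
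\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, parts (i)--(iii)]
We work over $\overline k$, keeping the notation $D_i$ for the base changes of these divisors.

(i) Applying $(*)$ to the local rings of the prime divisors of $U$ shows that $f$ is a morphism of C-pairs. Let $b\in B$ be a closed point. By $(**)$, a large multiple of the order of vanishing at $b$ extends to a valuation with a centre on $U$. This centre lies over $b$, so $f(U)=B$.

Let $D$ be a component of $D_i$, and let $e\in\{m_i,m_i+1\}$. By $(**)$, the valuation $e\ord_D$ extends to a valuation whose centre on $U$ lies over the generic point of $D$. Since $U$ is smooth, $e$ is then an $\NN$-linear combination of the multiplicities of the components of $f^*D$ that dominate $D$. All these multiplicities are at least $m_i$. Thus $m_D=m_i$ and $m_D^+=1$. As $f$ is a trivial torsor over $B^\circ$, this proves (i).

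(ii) A connected finite \'etale cover of $B$ pulls back to a connected finite \'etale cover of $U$ which dominates it. So, by Lemma~\ref{lem:strict}, if $U$ is weakly special then so is $B$.

Conversely, assume that $B$ is weakly special. Let $U'\to U$ be a connected finite \'etale cover with base $B'$. By (i), Lemma~\ref{lem:abhyankar} and purity, $B'\to B$ is \'etale. Hence $B'$ is smooth and weakly special. The general fibre of $U'\to B'$ is isomorphic to $\Gm$.

Let $v$ be a valuation of $\overline k(B')$ with a centre on $B'$. After replacing it by a multiple, we have $(v(D_i))_i\in A$. Choose $a\in\ZZ$ with $((v(D_i))_i,a)\in P$, and take the Gauss extension of weight $a$ to $\overline k(B')(z)\subseteq\overline k(U')$. By $(*)$, its restriction to $\overline k(U)$ has a centre on $U$. A multiple of it extends to $\overline k(U')$, and the extension has a centre on $U'$ because $U'\to U$ is finite. So Lemma~\ref{lem:nomaps} applies to $U'\to B'$, and $U$ is weakly special.

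(iii) This follows from (i) and Lemma~\ref{lem:gentype}.
\end{proof}

\subsection{Integral points and entire curves}

The two lifting arguments are those of \cite[Theorems~5.8 and~5.12]{BJ}, with $(*)$ in place of the Campana stack.

\begin{proof}[Proof of Theorem~\ref{thm:C}, parts (iv) and (v)]
(iv) Take the models $\mathcal U\to\mathcal B$ from Proposition~\ref{prop:variety}. After enlarging $S_0$, we may assume that $\mathcal B$ is the complement of the closure of $\floor\Delta$ in a smooth model of $X$. Let $R=\OO_{L,S}\supseteq\OO_{k,S_0}$ be a principal ideal domain, and let $x\in\mathcal B(R)$ have generic point in $B^\circ$. For a maximal ideal $\mathfrak p$ of $R$, put
\[
v_{\mathfrak p}=(\ord_{\mathfrak p}(x^*D_i))_i\in\NN^n.
\]
Then $x$ is a Campana point if and only if $v_{\mathfrak p}\in A$ for all $\mathfrak p$. By $(*)$, this holds whenever $x$ lifts to $\mathcal U(R)$.

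Suppose conversely that $x$ is a Campana point. Choose $a_{\mathfrak p}\in\ZZ$ with $(v_{\mathfrak p},a_{\mathfrak p})\in P$. For almost all $\mathfrak p$ we have $v_{\mathfrak p}=0$, and hence $a_{\mathfrak p}=0$. Since $R$ is principal, there is a $z\in L^\times$ with $\ord_{\mathfrak p}(z)=a_{\mathfrak p}$ for all $\mathfrak p$. For every $\eta\in R^\times$, the point $(x,\eta z)$ is integral at every $\mathfrak p$ by $(*)$, so it lies in $\mathcal U(R)$.

Enlarging $L$ and $S$ preserves integral points and Campana points. So, in testing potential density, we may assume that $R$ is principal and that $R^\times$ is infinite. The fibre $\Gm$ over each Campana point in $B^\circ$ then has a dense set of $R$-points. Hence $\mathcal U(R)$ is dense if and only if the Campana points over $R$ are dense.

(v) By (i), a dense entire curve in $U$ projects to one in $(X,\Delta)$. Conversely, let $\varphi\colon\CC\to(X,\Delta)$ be dense. For $w\in\CC$, choose $a_w\in\ZZ$ with $((\ord_w\varphi^*D_i)_i,a_w)\in P$. The $a_w$ vanish outside a closed discrete set. By Weierstrass's theorem, there is a meromorphic function $z$ with $\ord_w(z)=a_w$ for all $w$.

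The functions $\exp(w^j)$, for $j\geq1$, are algebraically independent. After multiplying $z$ by one of them if necessary, we may therefore assume that $z$ is transcendental over $\varphi^*\CC(X)$. Apply $(*)$ to the rings of germs of holomorphic functions. It shows that $(\varphi,z)$ extends to a holomorphic map $\CC\to U$, which is dense by the choice of $z$.
\end{proof}

\begin{example}\label{ex:Vm}
Let $m\geq2$ and consider the affine surface
\[
V_m=\{(x,y,z)\in\Aff^3: xy=z^{m-1},\ xz^m\neq1\},
\]
with the map $t=xz^m$ to $\Aff^1\setminus\{1\}$. Then $x=t/z^m$ and $y=z^{2m-1}/t$. So the minimal resolution of $V_m$ satisfies $(*)$ for the cone \eqref{eq:basiccone}, and the proofs above apply to it. Thus $V_m$ is weakly special and not special. It is arithmetically special if and only if Orbifold Mordell fails for $(\PP^1,(1-\frac1m)[0]+[1]+[\infty])$. For $m=2$ we have $z=xy$ and $t=x^3y^2$, so $V_2$ is the surface of \cite{BJ}.
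\end{example}

\section{Orbifold Mordell and Campana's conjecture}\label{sec:om}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Take the surface $U$ attached to $(C,\Delta)$ by Theorem~\ref{thm:C}. It is weakly special by (ii) and nonspecial by (iii). By (iv), it is arithmetically special if and only if $(C,\Delta)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume (i), and let $X$ be a weakly special nonspecial surface over a number field. After a finite extension, the fibration $f\colon X\to C$ of Theorem~\ref{thm:B} is defined over the base field. Since $C$ is a curve, $f$ is a morphism of C-pairs to $(C,\Delta_f)$, and this pair is of general type. The target of a dominant morphism of C-pairs from an arithmetically special variety is arithmetically special \cite[Corollary~5.7]{BJ}. Hence $X$ is not arithmetically special. This proves (ii), and (ii) trivially implies (iii).

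Assume (iii), and let $(C,\Delta)$ be a proper C-pair curve of general type. We may extend the base field freely. By the theorems of Siegel and Faltings, we may assume that $C\setminus\floor\Delta$ is special. If $C$ has genus zero, the surface in the proof of Corollary~\ref{cor:D} contains $(C\setminus\supp\Delta)\times\Gm$ as a dense open subset. So (iii) applies to it, and $(C,\Delta)$ is not arithmetically special.

If $C$ has genus one, take a point of $\supp\Delta$ as the origin $O$ and consider the quotient $C\to C/\{\pm1\}=\PP^1$. The pullback of each branch point is twice a point. So, after inverting finitely many primes, Campana points of $(C,\Delta)$ map to Campana points of the line with multiplicity $4$ at the image of $O$ and multiplicity $2$ at the other three branch points. This pair has canonical degree $\frac14>0$. By the case of genus zero it is not arithmetically special, and hence neither is $(C,\Delta)$.
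\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
The implication (ii)$\Rightarrow$(i) is \cite[Theorem~D]{Bartsch}. Assume (i). A smooth variety of log-general type and positive dimension is not special, by Lemma~\ref{lem:gentype} applied to a compactification whose boundary has infinite multiplicities. This gives the assertion about varieties.

Let $(X,\Delta)$ be smooth, proper and of general type, with $1\leq\dim X\leq n-1$. The variety $U$ of Theorem~\ref{thm:C} is smooth, nonspecial and of dimension at most $n$. So it is not arithmetically special, and by Theorem~\ref{thm:C}(iv) neither is $(X,\Delta)$.

For entire curves, argue in the same way with \cite[Theorem~C]{Bartsch} and Theorem~\ref{thm:C}(v).
\end{proof}

\section{The least rank of a Campana space}\label{sec:rank}

We prove Theorem~\ref{thm:F} by first computing the least rank of a presentation.

\begin{proposition}\label{prop:minrank}
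Let $A_1,\dots,A_n\subseteq\NN$ be nonzero submonoids and let $g_i=\gcd(A_i)$. Put $G=\prod g_i\ZZ$, and let $\rho$ be the least number of generators of $\ZZ^n/G$. Put $\varepsilon=0$ if $g_i\in A_i$ for all $i$, and $\varepsilon=1$ otherwise. Then the least rank of a presentation of $A=\prod A_i$ is $\rho+\varepsilon$. The lower bound also holds without the requirement $P\cap\ker\pi=\{0\}$.
\end{proposition}
\begin{proof}
The group $\ZZ^n/G$ is a sum of $\rho$ cyclic groups. So there are rational linear forms $\ell=(\ell_1,\dots,\ell_\rho)$ with $G=\{v\in\ZZ^n:\ell(v)\in\ZZ^\rho\}$. If $\varepsilon=0$, the graph of $\ell$ over $\RR^n_{\geq0}$ is a presentation of $A$. In general, the monoids $g_i^{-1}A_i$ have finite complement in $\NN$. Let $P'$ be a presentation of rank one of their product. Then
\[
\{(v,\ell(v),a):(v_1/g_1,\dots,v_n/g_n,a)\in P'\}
\]
is a presentation of $A$ of rank $\rho+1$.

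Conversely, let $P\subseteq\RR^{n+d}$ be a finite union of cones $\sigma$ with $\pi(P\cap\ZZ^{n+d})=A$. Call $\sigma$ \emph{large} if $\pi(\sigma)$ spans $\RR^n$. Large cones exist, since $A$ is not contained in finitely many hyperplanes. Let $N_\sigma$ be the intersection of $\ZZ^{n+d}$ with the linear span of $\sigma$. This group is generated by the lattice points of $\sigma$, so $\pi(N_\sigma)\subseteq G$. Hence $\ZZ^n/G$ is a quotient of the free abelian group $\ZZ^{n+d}/N_\sigma$. For a large cone this gives
\[
\rho\leq n+d-\dim\sigma\leq d.
\]

Suppose that $d=\rho$. We must show that $b=(g_1,\dots,g_n)$ lies in $A$. Every large cone now has dimension $n$, so $\pi$ is injective on its span, and
\begin{equation}\label{eq:saturated}
\pi(\sigma\cap\ZZ^{n+d})=\pi(\sigma)\cap\pi(N_\sigma).
\end{equation}
Choose $q\geq1$ with $q\ZZ^n\subseteq\pi(N_\sigma)$ for all large $\sigma$. The projections of the remaining cones lie in a union of $c$ hyperplanes, for some $c$. A nonzero polynomial of degree $c$ cannot vanish on a grid with $c+1$ points in each direction. So for each $j\geq1$ there is a $w_j\in\{0,\dots,c\}^n$ such that
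\[
y_j=(1+qj)b+qw_j
\]
avoids these hyperplanes. We have $y_j\in G$, and therefore $y_j\in A$ for large $j$. Thus there is a large cone $\sigma$ such that $y_j\in\pi(\sigma)\cap\pi(N_\sigma)$ for infinitely many $j$. Since $y_j\equiv b\pmod q$, we get $b\in\pi(N_\sigma)$. Since $y_j/(1+qj)$ tends to $b$ and $\pi(\sigma)$ is closed, we get $b\in\pi(\sigma)$. By \eqref{eq:saturated}, $b\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Put $A_i=M_i\cup\{0\}$ and $I(x)=\{i:x\in D_i\}$, and let $d_0$ be the maximum in the statement. Note that $M_i$ is cyclic if and only if it contains $\gcd(M_i)$.

For each of the finitely many sets $I=I(x)$, Proposition~\ref{prop:minrank} gives a presentation of $\prod_{i\in I}A_i$ of rank at most $d_0$. Regard it as a subset of $\RR^n\times\RR^{d_0}$ by setting the other coordinates to zero. Let $P$ be the union of these sets, and let $U$ be given by Proposition~\ref{prop:variety}. A valuation with centre $x$ has $v(D_i)=0$ for $i\notin I(x)$. So, by $(**)$, the variety $U$ is a Campana space of rank $d_0$.

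Conversely, let $U$ be a Campana space of rank $d$, and let $x\in X$ be a closed point. Put $I=I(x)$. Choose local parameters $t_j$ at $x$ such that $t_i$ defines $D_i$ for $i\in I$. For $w\in\NN^I$, the formula
\[
v_w\Bigl(\sum_\alpha c_\alpha t^\alpha\Bigr)=\min\Bigl\{\sum_{i\in I}w_i\alpha_i:c_\alpha\neq0\Bigr\}
\]
on the completed local ring defines a valuation of $k(X)$ with a centre on $X$. It satisfies $v_w(D_i)=w_i$ for $i\in I$ and $v_w(D_i)=0$ otherwise. By Dickson's lemma, for fixed $h\in k(X)^\times$ the function $w\mapsto v_w(h)$ is a difference of two minima of finitely many integral linear forms.

The generic fibre of $U\to X$ is a trivial torsor by Hilbert's Theorem~90. So $k(U)=k(X)(z_1,\dots,z_d)$, and the eigenfunctions of the torus are the functions $hz^\chi$ with $h\in k(X)^\times$ and $\chi\in\ZZ^d$. By Sumihiro's theorem \cite{Sumihiro}, $U$ is covered by finitely many invariant affine open subsets. The coordinate ring of each is generated by finitely many eigenfunctions.

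Consider an extension of $v_w$ to $k(U)$ which takes the values $a\in\ZZ^d$ on the $z_j$. It has a centre on one of these open subsets if and only if $v_w(h)+\langle\chi,a\rangle\geq0$ for all the corresponding generators $hz^\chi$. Hence it has a centre on $U$ if and only if $(w,a)$ lies in a certain finite union of cones $P\subseteq\RR^I_{\geq0}\times\RR^d$. Every $a$ is realized by a Gauss extension. Definition~\ref{def:rank} therefore says that the lattice points of $P$ project onto $\prod_{i\in I}A_i$. By Proposition~\ref{prop:minrank}, $d\geq\rho(x)+\varepsilon(x)$.
\end{proof}

\end{document}
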